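\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}

\title{Conserved Lorentz currents for arbitrary fields\\ in Lorentz-violating theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a free Lorentz-violating action is invariant under Lorentz generators corrected by finitely many derivatives, so that every solution carries a conserved local Lorentz current. This holds, with operators of any dimension, for every scalar and Weyl action and for every photon action built from the field strength and a timelike vector. For a massive Dirac field it holds if and only if the two spin states are degenerate. The only exception in the Myers--Pospelov theory is therefore a fermion with $m\eta_2\neq0$. Apart from this case, adding terms of order $M_{Pl}^{-2}$ gives all three spins the undeformed Lorentz algebra while keeping their cubic dispersion relations.
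\end{abstract}

\section{Introduction}

No departure from Lorentz invariance has been observed, but several approaches to quantum gravity allow one near the Planck mass $M_{Pl}$. At lower energies it would appear through additional operators in the action \cite{ck98,km09,km13}. Myers and Pospelov (MP) \cite{mp03} wrote down such operators of dimension five, built with a constant timelike unit vector $n$. Put $g=1/M_{Pl}$. In the rest frame of $n$, and for $m\ll|\vec k|\ll M_{Pl}$, a complex scalar, a circularly polarised photon and a fermion then obey
\begin{align}
\omega^2&\simeq \vec k^2+m^2+g\kappa|\vec k|^3, \label{drs}\\
\omega^2&\simeq \vec k^2\mp2g\xi|\vec k|^3, \label{drv}\\
\omega^2&\simeq \vec k^2+m^2+2g(\eta_1\pm\eta_2)|\vec k|^3. \label{drf}
\end{align}
The coefficients are strongly constrained by arrival times, polarimetry and synchrotron spectra of astrophysical sources \cite{matt05,macc08,jlm03}.

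Ganguly, Gangopadhyay and Majumdar \cite{ggm} asked whether these relations really exclude Lorentz symmetry. They called a field Lorentz-preserving when the action is invariant and the Lorentz Noether current is conserved on it, and they proposed special configurations with this property. Their scalars and spinors are sums of a homogeneous and a static field. Ganguly \cite{gang12} later studied the algebra of the charges on these scalars.

Another approach keeps all fields and changes the generators. This gives local currents when the Lorentz-violating term can be removed by a local field redefinition \cite{cm02}. For terms that cannot be so removed, the usual constructions are nonlinear maps of momentum space \cite{ms03,smf26} or on-shell redefinitions \cite{lehnert06}, which are in general nonlocal. The closest result to ours is due to Marino, Shabir and Faizal \cite{msf26}. They found a boost of finite differential order, with a polynomially deformed algebra, for one scalar model in two equivalent forms. They did not expect this to extend to more general dispersion relations.

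We show that it extends much further, and we find where it fails. In section~\ref{sec:li} we construct local Lorentz currents, conserved on \emph{all} solutions, for
\begin{enumerate}
\item[(i)] every free scalar or Weyl action, with arbitrary background tensors;
\item[(ii)] every free photon action built from $F_{\mu\nu}$, derivatives and $n$, birefringent or not;
\item[(iii)] every free massive Dirac action whose spin states are degenerate.
\end{enumerate}
We also prove that the condition in (iii) is necessary. These results are exact in $g$. In section~\ref{sec:alg} we show that the algebra of the MP scalar is necessarily deformed, within a natural class of generators. In section~\ref{sec:dr} we remove the deformation by adding operators of higher order in $g$. This is done for all three spins at the order of (\ref{drs})--(\ref{drf}), and for scalars at every order. A cosmological illustration follows.

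\section{Lorentz Invariance}\label{sec:li}

We use the signature $(+,-,-,-)$ and write $p_\mu=i\partial_\mu$, $\omega=i\partial_t$, $\vec k=-i\vec\nabla$. For a polynomial $F(p)$ we have $[F,x^\mu]=iF^{,\mu}$, where $F^{,\mu}=\partial F/\partial p_\mu$. A free action is
\begin{equation}
S=\int d^4x\,\Phi^\dagger W(p)\Phi ,
\end{equation}
where $W$ is a Hermitian matrix, polynomial in $p$ and $g$, which is the usual wave operator at $g=0$. Any finite set of Lorentz-violating operators is covered by giving each a positive power of $g$. The variation $\delta\Phi=iK\Phi$ leaves $S$ invariant precisely when
\begin{equation}
WK=K^\dagger W. \label{sym}
\end{equation}

We call the action \emph{Lorentz-preserving} if (\ref{sym}) has six solutions $K^{\mu\nu}$ that are polynomial in $x$, $p$ and $g$ and equal the usual Lorentz generators at $g=0$. For the photon the last equality is understood up to gauge transformations. Noether's theorem \cite{olver} then gives six local currents. They are conserved on every solution, and at $g=0$ they are the usual Lorentz currents up to trivial terms. The two requirements of \cite{ggm} are thus kept, but the generators may depend on $g$.

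\subsection{Spin $0$ fields}

Here $W$ is a real polynomial $\Delta(p)$. The MP Lagrangian $|\partial\phi|^2-m^2|\phi|^2+ig\kappa\,\phi^*(n\cdot\partial)^3\phi$ corresponds to
\begin{equation}
\Delta=f(\omega)-\vec k^2,\qquad f(\omega)=\omega^2-g\kappa\omega^3-m^2. \label{mps}
\end{equation}
The uncorrected boost satisfies
\begin{equation}
[\Delta,\,x_i\omega-tk_i]=3ig\kappa\,\omega^2k_i .
\end{equation}
It therefore maps a solution to a solution only if $\partial_i\partial_t^2\phi=0$, which is the condition of \cite{ggm}. No travelling wave meets it, so the generator must be corrected if such waves are to be included.

For an arbitrary $\Delta$ define
\begin{equation}
L^{\mu\nu}=\tfrac12\big(x^\mu\Delta^{,\nu}-x^\nu\Delta^{,\mu}\big). \label{L}
\end{equation}
The ordering terms $\Delta^{,\mu\nu}$ cancel, so $L^{\mu\nu}$ is Hermitian. Also
$[\Delta,L^{\mu\nu}]=\frac i2(\Delta^{,\mu}\Delta^{,\nu}-\Delta^{,\nu}\Delta^{,\mu})=0$.
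At $g=0$ the operator is $x^\mu p^\nu-x^\nu p^\mu$. Hence \emph{every free scalar action is Lorentz-preserving}. The boost of \cite{msf26} is a special case of (\ref{L}). For (\ref{mps}) the rotations are unchanged and the boosts are
\begin{equation}
K_i=x_i\big(\omega-\tfrac32g\kappa\omega^2\big)-tk_i. \label{Ks}
\end{equation}

Conserved currents can also be written down directly. In the product $\phi^*\phi$ let $p=i\partial$ act on $\phi$ and $p'=-i\partial$ on $\phi^*$, and put
\begin{equation}
V^\mu=\int_0^1\Delta^{,\mu}\big(p+s(p'-p)\big)\,ds,\qquad
\Theta^{\mu\nu}=\tfrac12V^\mu V^\nu\,\phi^*\phi .
\end{equation}
The vertex $V^\mu$ obeys the Ward identity $(p-p')_\mu V^\mu=\Delta(p)-\Delta(p')$. So $\Theta^{\mu\nu}$ is symmetric and conserved, and
\begin{equation}
\mathcal J^{\lambda\mu\nu}=x^\mu\Theta^{\lambda\nu}-x^\nu\Theta^{\lambda\mu} \label{J}
\end{equation}
is conserved on all solutions. At $g=0$, $\Theta^{\mu\nu}$ is the usual stress tensor up to an improvement term. In the MP theory $\Theta^{0i}$ is still the momentum density, whereas $\Theta^{00}$ assigns $\omega-\frac32g\kappa\omega^2$ to each quantum. The energy has been replaced by another local charge, whose flux equals the momentum density.

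\subsection{Maxwell (spin 1) field}

We work in the rest frame of $n$, omit arrows, and write $\tau=\partial_t$ and $C=\nabla\times$. Since $\nabla\dv=C^2+\nabla^2$, every rotationally covariant operator $f$ on vectors is a polynomial in $\tau$, $\nabla^2$ and $C$. The terms $E\cdot fE$ and $B\cdot fB$ with $f$ odd in $\tau$ are total derivatives, and so is $E\cdot fB$ with $f$ even. The identity $\dot B=-CE$ turns the remaining mixed terms, and the $BB$ terms containing $\tau^2$, into $EE$ terms. The most general quadratic action built from $F_{\mu\nu}$, derivatives and $n$ is therefore
\begin{equation}
S=\frac12\int d^4x\,\big(E\cdot\hat\varepsilon E-B\cdot\chi B\big),\qquad
\hat\varepsilon=\hat\varepsilon(\tau^2,\nabla^2,C),\quad\chi=\chi(C), \label{Sv}
\end{equation}
with $\hat\varepsilon,\chi=1+O(g)$. The MP action has $\hat\varepsilon=1+2g\xi C$ and $\chi=1$. Rotations are manifest symmetries, so only the boosts have to be found.

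Put $D=\hat\varepsilon E$, and let $\varepsilon(\tau^2,C)$ be $\hat\varepsilon$ with $\nabla^2$ replaced by $-C^2$. Off shell,
\begin{gather}
\delta S=\int d^4x\,(\delta A\cdot\E+\delta A_0\,\G),\qquad \E=\dot D-C\chi B,\qquad \G=\dv D,\\
CD=-\varepsilon\dot B. \label{far}
\end{gather}
Let the subscripts $C$ and $\tau$ denote derivatives of a polynomial with respect to these variables. For a boost along the constant vector $v$ we try
\begin{equation}
\delta A=(v\cdot x)\,\alpha D+t\,v\times\beta B,\qquad \alpha=\varepsilon Q,\quad\beta=\varepsilon R, \label{dA}
\end{equation}
where
\begin{equation}
Q=\varepsilon+\tfrac12\tau\varepsilon_\tau,\qquad
R=\varepsilon\chi+\tfrac12C(\varepsilon\chi_C-\chi\varepsilon_C).
\end{equation}

We write $\equiv$ for equality up to terms $\int(Z\cdot\E+Z_0\G)$, where $Z$ and $Z_0$ are local and linear in $E,B$, and $Z=O(g)$. Such terms are cancelled by subtracting $Z$ from $\delta A$ and taking $\delta A_0=-Z_0$. It is thus enough to prove that $\int\delta A\cdot\E\equiv0$.

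Let $f,h$ denote polynomials in $\tau^2$ and $C$. Let $X,Y$ be obtained from $D$ or $B$ by applying powers of $\tau$ and $C$, so that their divergences vanish when $\G$ does. For compactly supported fields define
\[
\langle X,Y\rangle=\int(v\cdot x)\,X\cdot Y,\qquad
(X,Y)=\int v\cdot(X\times Y),\qquad
(X,Y)_t=\int t\,v\cdot(X\times Y).
\]
We need the identities $C[(v\cdot x)Y]=(v\cdot x)CY+v\times Y$ and
\begin{equation}
CX\times Y+CY\times X=\dv\sigma(X,Y)-X\dv Y-Y\dv X, \label{sig}
\end{equation}
where $\sigma_{ij}(X,Y)=X_iY_j+Y_iX_j-\delta_{ij}X\cdot Y$. The first gives $\langle CX,Y\rangle=\langle X,CY\rangle-(X,Y)$. The second lets $C$ move across either cross product. Induction on monomials then gives
\begin{align}
(fX,Y)&\equiv(X,fY),\nonumber\\
\langle fX,Y\rangle&\equiv\langle X,fY\rangle-(X,f_CY),\label{rules}\\
(fX,Y)_t&\equiv(X,fY)_t+(X,f_\tau Y).\nonumber
\end{align}
Both $\langle fX,h\dot X\rangle$ and $(fX,hX)_t$ are odd under $f\leftrightarrow h$. Antisymmetrising (\ref{rules}), we get
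\begin{equation}
\langle fX,h\dot X\rangle\equiv\tfrac12\big(X,(fh_C-f_Ch)\dot X\big),\qquad
(fX,hX)_t\equiv\tfrac12\big(X,(f_\tau h-fh_\tau)X\big).
\end{equation}
Finally, for $f=O(g)$, eq.~(\ref{far}) and the definition of $\E$ give
\begin{equation}
(D,f\dot D)\equiv(D,fC\chi B),\quad
(B,f\varepsilon\dot B)\equiv(D,fCB),\quad
(B,fC\chi\dot B)\equiv-(D,f\tau^2B).
\end{equation}

The first term of (\ref{dA}) contributes the difference of
\begin{align*}
\langle\alpha D,\dot D\rangle&\equiv-\tfrac12(D,C\chi\alpha_CB),\\
\langle\alpha D,C\chi B\rangle&=-\langle\chi B,\alpha\varepsilon\dot B\rangle+(\alpha D,\chi B)\\
&\equiv-\tfrac12\big(D,C[\chi\alpha_C+Q(\chi\varepsilon_C-\varepsilon\chi_C)]B\big)+(D,\alpha\chi B).
\end{align*}
This difference is $-(D,QRB)$. For the second term write $f_\tau=\check f\tau$. It contributes the difference of
\begin{align*}
(\beta B,\dot D)_t&=(CRD,D)_t-(\beta B,D)\equiv\tfrac12(D,C^2\chi\check RB)+(D,\beta B),\\
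(\beta B,C\chi B)_t&\equiv\tfrac12\big(B,(\varepsilon\check R+R\check\varepsilon)C\chi\dot B\big)
\equiv\tfrac12(D,C^2\chi\check RB)-\tfrac12(D,R\check\varepsilon\tau^2B).
\end{align*}
This difference is $+(D,QRB)$, and the two contributions cancel.

At $g=0$ the only discarded term is $(CE,E)_t=-\int t\,(v\cdot E)\,\G$. The variation is then $\delta A=(v\cdot x)E+t\,v\times B$, $\delta A_0=t\,v\cdot E$, which is the usual boost in gauge-invariant form. Hence \emph{every action of the form (\ref{Sv}) is Lorentz-preserving}.

For the MP photon the conservation law can be checked without this calculus. With $b=g\xi$ and $D=(1+2bC)E$, the field equations are $\dot D=CB$, $\dot B=-CE$ and $\dv E=\dv B=0$. Define the symmetric tensor
\begin{align}
\Theta^{00}&=\tfrac12(D^2+B^2)+b\,B\cdot CB,\qquad
\Theta^{0i}=\Theta^{i0}=\big[(D+b\dot B)\times B\big]_i,\nonumber\\
\Theta^{ij}&=\Big[-\tfrac12\sigma(E,E)-\tfrac12\sigma(B,B)+b\,\sigma(\dot E,B)-b^2\sigma(\dot E,\dot E)\Big]_{ij}. \label{Th}
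\end{align}
Using (\ref{far}) one finds
\begin{align*}
\partial_t\Theta^{00}&=D\cdot CB-B\cdot CD+b(\dot B\cdot CB-B\cdot C\dot B)=-\partial_i\Theta^{i0}.
\end{align*}
Using (\ref{sig}) one finds
\begin{align*}
\partial_t(D\times B)&=CB\times B+CE\times E=\tfrac12\dv[\sigma(B,B)+\sigma(E,E)],\\
\partial_t(\dot B\times B)&=-C\dot E\times B=\dv[-\sigma(\dot E,B)+b\,\sigma(\dot E,\dot E)].
\end{align*}
So $\partial_\mu\Theta^{\mu\nu}=0$, and the gauge-invariant current (\ref{J}) is conserved on every solution, in spite of the birefringence.

\subsection{Spin $\frac12$ field}

Suppose that there are a Hermitian polynomial matrix $\tilde W$ and a scalar polynomial $\Delta$ with
\begin{equation}
W\tilde W=\tilde WW=\Delta. \label{adj}
\end{equation}
For fixed $\mu,\nu$ write $\{F,G\}=F^{,\mu}G^{,\nu}-F^{,\nu}G^{,\mu}$, and let $Y=W^{,\mu}\tilde WW^{,\nu}-W^{,\nu}\tilde WW^{,\mu}$. Differentiating the two products in (\ref{adj}) gives
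\[
\{\Delta,W\}=W\{\tilde W,W\}+Y,\qquad\{\Delta,W\}=-\{W,\tilde W\}W-Y .
\]
Now take
\begin{equation}
K^{\mu\nu}=L^{\mu\nu}+\tfrac i4\{\tilde W,W\}, \label{Kf}
\end{equation}
with $L^{\mu\nu}$ as in (\ref{L}). The second term is of the kind met in multicomponent WKB theory \cite{lf91}, but here no approximation is made. We have $[W,L^{\mu\nu}]=-\frac i2\{\Delta,W\}$ and $\{\tilde W,W\}^\dagger=-\{W,\tilde W\}$. Therefore
\[
WK-K^\dagger W=-\tfrac i2\{\Delta,W\}+\tfrac i4\big(W\{\tilde W,W\}-\{W,\tilde W\}W\big)=0 .
\]

For a Weyl field $W$ is a $2\times2$ matrix. Its adjugate and determinant satisfy (\ref{adj}), and (\ref{Kf}) is the usual generator at $g=0$. Hence \emph{every free Weyl action is Lorentz-preserving}. This covers massless Dirac actions that conserve chirality.

For a Dirac field with $m>0$ we have $W=\omega-H_0+O(g)$, where $H_0=\gamma^0(\vec\gamma\cdot\vec k+m)$. Put $E_k=(\vec k^2+m^2)^{1/2}$. Near a point of the positive mass shell, and for small $g$, two eigenvalues of $W$ are close to zero and the other two are separated from them. In an analytic orthonormal basis of the first spectral subspace, $W$ acts as
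\begin{equation}
z+\vec d\cdot\vec\sigma , \label{block}
\end{equation}
with $z=\omega-E_k$ and $\vec d=0$ at $g=0$. We may use $(z,\vec k,g)$ as coordinates. The two spin states have the same frequency for all nearby $\vec k$ and $g$ exactly when $\vec d(0,\vec k,g)$ vanishes identically.

Suppose first that it does. Then $W$ has rank two on the connected analytic hypersurface $z=0$ in $(p,g)$ space, so its determinant and its adjugate vanish there. The real polynomials vanishing on this hypersurface form a prime ideal of height one, which has a single generator $\Delta_1$. Thus
\[
\operatorname{adj}W=\Delta_1\tilde W,\qquad\det W=\Delta_1\Delta,
\]
with polynomial $\tilde W$ and $\Delta$, and (\ref{adj}) holds.

At $g=0$ we have $\operatorname{adj}W=(p^2-m^2)(\omega+H_0)$. There $\Delta_1$ vanishes on an open part of the mass shell, and the entries of $\omega+H_0$ have no common factor. So $\Delta_1$ reduces to a nonzero constant times $p^2-m^2$, and we normalise the constant to one. Then (\ref{Kf}) reduces to $x^\mu p^\nu-x^\nu p^\mu+\frac i4[\gamma^\mu,\gamma^\nu]$, as required.

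Suppose next that it does not. Then $\vec d(0,\vec k,g)=g^r\vec e(\vec k)+O(g^{r+1})$ for some $r\geq1$ and some $\vec e$ that is not identically zero. Choose $\vec k_0$ with $\vec e(\vec k_0)\neq0$ and put $z=g^ry$. Since $\partial_z\vec d=O(g)$, the matrix (\ref{block}) becomes
\[
g^r\big[\,y+\vec e\cdot\vec\sigma+O(g)\big].
\]
The determinant of the bracket has a simple root $y=|\vec e|+O(g)$. This gives a frequency $\omega_+(\vec k,g)$ and a unit spinor $u(\vec k,g)$, both analytic near $(\vec k_0,0)$. For small $g\neq0$, $u$ spans the kernel of $W(\omega_+,\vec k)$.

Consider the solutions
\[
\psi=\int d^3k\;a(\vec k)\,u\,e^{-i\omega_+t+i\vec k\cdot\vec x},
\]
with $a$ smooth and supported near $\vec k_0$. Let $K$ be any polynomial solution of (\ref{sym}), of any order in $x$ and $p$. After integrating by parts in $\vec k$, $K\psi$ has the same form with $au$ replaced by a spinor $w(t,\vec k,g)$. This spinor is polynomial in $t$ and continuous in $g$ through $g=0$. By (\ref{sym}), $K\psi$ is a solution, so
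\[
W(\omega_++i\partial_t,\vec k)\,w=0 .
\]
For $g\neq0$ the leading coefficient of $w$ in $t$ is a multiple of $u$. If the degree were positive, the next order contracted with $u^\dagger$ would give $u^\dagger(\partial_\omega W)u=0$. This is impossible because $\partial_\omega W=1+O(g)$. Hence $w$ is proportional to $u$, and by continuity this remains true at $g=0$.

If the action were Lorentz-preserving, the usual generators would therefore preserve the polarisation $u(\vec k,0)$ of these packets. Take the three combinations of generators that fix the four-momentum $(E_{k_0},\vec k_0)$. At $\vec k_0$ they act, up to scalars, as the three components of the rest-frame spin. These have no common eigenvector, so we have a contradiction.

Hence \emph{a free massive Dirac action is Lorentz-preserving if and only if its two spin states are degenerate}. The obstruction does not arise for Weyl fields or for the photons of (\ref{Sv}), because helicity is Lorentz invariant when the mass vanishes.

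The MP spinor has $W=\omega-H_0-g(\eta_1+\eta_2\gamma_5)\omega^2$. Its modes obey
\begin{equation}
(\omega-g\eta_1\omega^2)^2=\big(\pm|\vec k|+g\eta_2\omega^2\big)^2+m^2, \label{exf}
\end{equation}
where the sign is the helicity. It is thus Lorentz-preserving exactly when $m\eta_2=0$. In that case put $\eta=\eta_1+\eta_2\gamma_5$ and $\Omega=\omega-g\eta\omega^2$. The boosts (\ref{Kf}) are
\begin{equation}
K_i=x_i\,\Omega\Omega'-tk_i-\tfrac i2\Omega'\gamma^0\gamma^i,\qquad\Omega'=1-2g\eta\omega .
\end{equation}

\section{Lorentz Algebra}\label{sec:alg}

The scalar boosts (\ref{Ks}) and the ordinary rotations $J_i$ satisfy
\begin{equation}
[K_i,K_j]=-i(1-3g\kappa\omega)\epsilon_{ijl}J_l,\qquad
[K_i,\omega]=ik_i,\qquad
[K_i,k_j]=i\delta_{ij}\big(\omega-\tfrac32g\kappa\omega^2\big).
\end{equation}
This is a polynomial deformation of the type found in \cite{msf26}. The deformation disappears if one uses the nonlocal variable $\omega\sqrt{1-g\kappa\omega}$, as in \cite{ms03}. We now ask whether a better local choice would also remove it.

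Let $g\kappa\neq0$ and $27g^2\kappa^2m^2<4$, which includes all masses of physical interest. Suppose that $K_v=\vec v\cdot\vec K$ solves (\ref{sym}) for (\ref{mps}), where $\vec K$ is a vector under rotations, is polynomial in $p$ and is at most linear in $x^\mu$. Suppose also that it does not commute with $\omega$ on the shell, and that $[K_i,K_j]=-i\epsilon_{ijl}J_l$ on solutions.

By (\ref{sym}), the formula $[K_v,F(p)]=iV_vF$ defines a real polynomial vector field $V_v$ tangent to the shell $\vec k^2=f(\omega)$. On the shell, rotational covariance gives
\[
V_v\,\omega=a\,\vec v\cdot\vec k,\qquad
V_v\,\vec k=h\vec v-b(\vec v\cdot\vec k)\vec k+c\,\vec v\times\vec k,
\]
where $a,b,c,h$ are real polynomials in $\omega$ and $a$ is not the zero polynomial. Rotations fix $\omega$, while $[V_v,V_w]\omega=2ac\,\vec w\cdot(\vec v\times\vec k)$. So $c=0$, and then
\[
[V_v,V_w]\vec k=(ah'+bh)\big[(\vec v\cdot\vec k)\vec w-(\vec w\cdot\vec k)\vec v\big].
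\]
Closure and tangency now read
\begin{equation}
ah'+bh=1,\qquad af'=2(h-bf). \label{ode}
\end{equation}

If $m=0$, these equations give $h(0)=0$ and $a(0)^2=1$. They also imply $a(f-h^2)'=-2b(f-h^2)$. Since $f-h^2$ vanishes at $\omega=0$, it vanishes identically. This is impossible for a cubic $f$.

If $m>0$, then $f$ has three simple real roots, and $f<0$ on the interval $I$ between the two roots that enclose $\omega=0$. By (\ref{ode}), $h$ has only simple zeros and none in common with $f$. So $\rho=h^2/f$ has three simple finite poles, and its degree is at least three. Eliminating $b$ from (\ref{ode}) gives
\begin{equation}
a\rho'=2h(1-\rho)/f. \label{belyi}
\end{equation}
Also $\rho(\infty)$ is $0$ or $\infty$, because $f$ has odd degree. As a map of the Riemann sphere, $\rho$ is therefore branched only over $0$, $1$ and $\infty$. It is a Belyi map, and we can use its monodromy \cite{lz04}.

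On $I$ we have $\rho\leq0$, and $\rho\to-\infty$ at both ends. By (\ref{belyi}), every critical point in $I$ is a zero of $\rho$. Rolle's theorem then shows that there is exactly one. It is a double zero, and each side of it maps bijectively onto the negative real axis.

Consider the two preimages of $-1$ in $I$. A loop that runs along the negative axis and around $0$ exchanges them. A loop that runs along this axis and around $\infty$ fixes each of them, since the poles are simple. These two loops generate the monodromy group, which acts transitively on the fibre. Hence $\rho$ has degree two, a contradiction.

Thus \emph{no such boosts of the MP scalar close on the undeformed Lorentz algebra, whatever their differential order}. A count of degrees would not have sufficed. For the cubic $f=1+2\omega^3$, eqs.~(\ref{ode}) have the solution $h=1+\omega^3$, $a=-\omega/3$, $b=1$.

\section{Evaluation of Dispersion Relations}\label{sec:dr}

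The currents of section~\ref{sec:li} place no condition on the fields, so the travelling waves that obey (\ref{drs})--(\ref{drf}) are all included. Moreover, an effective action of dimension five is fixed only up to local field redefinitions and terms of order $g^2$. This freedom is enough to restore the undeformed algebra.

For a real constant $c$ consider the substitution
\begin{equation}
\omega\to\omega-cE_k^2,\qquad\vec x\to\vec x-2ct\vec k,\qquad t\to t,\qquad\vec k\to\vec k. \label{shear}
\end{equation}
It is conjugation by the unitary operator $\exp(-ictE_k^2)$. An operator of this form is used in \cite{msf26} to relate two Lorentz-violating equations. We apply it to the Lorentz-invariant ones. The substitution preserves commutators and Hermiticity, and it maps polynomials to polynomials. The resulting equations therefore have the \emph{undeformed} Poincar\'e algebra on all their solutions. The translation generators are $\omega-cE_k^2$ and $\vec k$, the rotations are unchanged, and the boosts are
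\begin{equation}
K_i=(x_i-2ctk_i)(\omega-cE_k^2)-tk_i+\text{the usual constant spin matrix}. \label{Kc}
\end{equation}

\subsection{Scalar field}

Redefine $\phi\to T\phi$ with $T=1+\frac12g\kappa\omega$. For (\ref{mps}) this gives
\begin{equation}
T\Delta T=(\omega-cE_k^2)^2-E_k^2+O(g^2),\qquad c=\tfrac12g\kappa. \label{sc}
\end{equation}
The displayed operator is the image of the Klein--Gordon operator under (\ref{shear}). Its frequencies are $\omega=\pm E_k+\frac12g\kappa E_k^2$. They are real for all $\vec k$, and the positive branch reproduces (\ref{drs}).

The construction extends to every scalar action and every order $N$. We claim that there are a polynomial $T=1+O(g)$, a constant $m_g^2=m^2+O(g)$ and a polynomial map $P(p)=p+O(g)$, with polynomial inverse and unit Jacobian, such that
\begin{equation}
T^2\Delta=P^2-m_g^2+O(g^{N+1}). \label{all}
\end{equation}
The proof uses successive shears, an idea from the theory of polynomial automorphisms \cite{anick,andersen}.

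Suppose that (\ref{all}) holds with leading error $g^jU(p)$. Every polynomial is a sum of powers of $p^2$ times polynomials that are harmonic for the Minkowski metric. The harmonic polynomials of degree $\ell$ form an irreducible Lorentz representation, so they are spanned by $(\zeta\cdot p)^\ell$ with $\zeta$ real and null. Hence
\[
U=c_0+(p^2-m^2)\,q(p)+\sum_rc_r(\zeta_r\cdot p)^{\ell_r},\qquad\ell_r\geq1 .
\]
Absorb $c_0$ in $m_g^2$, and remove $q$ by $T\to T(1-\frac12g^jq)$. For each $r$ in turn replace
\[
P\to P+\tfrac12g^jc_r\,\zeta_r\,(\zeta_r\cdot P)^{\ell_r-1}.
\]
This map fixes $\zeta_r\cdot P$. Its Jacobian is therefore one, and its inverse is obtained by changing the sign of $c_r$. It adds exactly $g^jc_r(\zeta_r\cdot P)^{\ell_r}$ to $P^2$. The error is now $O(g^{j+1})$, which proves (\ref{all}) by induction.

The operators $X^\mu=x^\nu\,\partial p_\nu/\partial P_\mu$ are polynomial and canonically conjugate to $P_\mu$. They are Hermitian because the Jacobian is constant. So $P^\mu$ and $X^\mu P^\nu-X^\nu P^\mu$ generate the Poincar\'e algebra and commute with $P^2-m_g^2$. Thus \emph{to any given order, every free scalar action is equivalent to one with exact Poincar\'e symmetry and generators of finite differential order}.

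\subsection{Vector field}

In the MP action redefine $\vec A\to(1-g\xi C)\vec A$, leaving $A_0$ unchanged. Up to $O(g^2)$ the result is (\ref{Sv}) with $\hat\varepsilon=1$ and $\chi=(1-g\xi C)^2$. For this action put $F=E+i(1-g\xi C)B$. The exact field equations give
\begin{equation}
(\omega+g\xi\vec k^2)F=CF,\qquad\dv F=0 .
\end{equation}
These have the form obtained by Gambini and Pullin \cite{gp99}. They are also the image of the vacuum Maxwell equations under (\ref{shear}), with $c=-g\xi$ and $m=0$. The undeformed Lorentz algebra therefore acts on their solutions $F$ through (\ref{Kc}). The two helicities have $\omega=|\vec k|\mp g\xi\vec k^2$, which reproduces (\ref{drv}).

\subsection{Spinor field}

When $m\eta_2=0$, the matrix $\eta$ commutes with $H_0$. With $T=1+\frac12g\eta(\omega+H_0)$ and $H_0^2=E_k^2$ we find
\begin{equation}
TWT=\omega-g\eta E_k^2-H_0+O(g^2).
\end{equation}
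This is the image of the Dirac operator under (\ref{shear}) with $c=g\eta$, applied to each chirality separately when $m=0$. The frequency $\omega=E_k+g\eta E_k^2$ reproduces (\ref{drf}).

When $m\eta_2\neq0$, eq.~(\ref{exf}) gives the spin splitting $2g\eta_2E_k|\vec k|+O(g^2)$. Neither a field redefinition $T=1+O(g)$ nor a term of order $g^2$ can remove it. By section~\ref{sec:li}, no completion of this action is Lorentz-preserving.

A cubic dispersion relation is thus compatible with exact Lorentz symmetry, generated by differential operators, on all free fields of spin $0$, $\frac12$ or $1$. A spin splitting of a massive fermion is not. We have not treated anisotropic photon operators or the Chern--Simons term \cite{cfj90}. The generators also depend on the species, and we do not claim that they survive interactions, for which the composition of momenta matters \cite{smf26}. The observational bounds on $\kappa$, $\xi$ and $\eta_{1,2}$ are unaffected.

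\section{Possible Application in Cosmology}

It was suggested in \cite{ggm} that Lorentz-preserving scalars might seed inhomogeneities during inflation. The model (\ref{sc}) allows a simple test with propagating modes. In a spatially flat Friedmann--Robertson--Walker background with scale factor $a(t)$ and comoving $n$, it extends to the spectator action
\begin{equation}
S=\int dt\,d^3x\;a^3\Big[|\mathcal D_t\phi|^2-a^{-2}|\vec\nabla\phi|^2-m^2|\phi|^2\Big],\qquad
\mathcal D_t=\partial_t+ic\,(m^2-a^{-2}\nabla^2).
\end{equation}
For each Fourier mode put $\phi_{\vec k}=e^{-i\theta_k}\varphi_{\vec k}$, where $\dot\theta_k=c\,(m^2+\vec k^2/a^2)$. The action of $\varphi$ is then that of an ordinary minimally coupled field.

The phase cancels in the equal-time spectrum $\langle\phi_{\vec k}\phi_{\vec k}^\dagger\rangle$. In corresponding states this spectrum is therefore exactly the standard one, for every expansion history and every $c$. In this model the cubic term leaves no trace in the power spectrum of $\phi$. A signal would have to come from interactions, from unequal-time correlations, or from further operators that couple $n$ to the expansion.

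\end{document}
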